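\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ii}{{\rm i}}
\newcommand{\de}{{\rm\,d}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\as}{\alpha_s}
\newcommand{\eps}{\epsilon}
\newcommand{\xb}{\bar{x}}
\newcommand{\nn}{\nonumber}
\newcommand{\sla}[1]{\rlap{/}#1}

\begin{document}

\title{T-ODD FRAGMENTATION INTO SPIN-ONE MESONS\\ FROM QCD ANOMALOUS DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it time-reversal odd} fragmentation function $H_{1LT}$ couples the
transversity of a quark to the tensor polarization of a vector meson. We compute
it in QCD, at its first non-vanishing order $\as^3$, for mesons produced
{\it directly} by a quark of large virtuality. The function survives for massless
quarks. Its ratio to the positivity bound is given by a phase which is fixed by
the evolution kernels of the two twist-two distribution amplitudes.
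Asymptotically this phase is $\as/3$ at every momentum fraction, and
$2\as/[3J(J+1)]$ for a meson of spin $J$. For $J/\psi$, $\Upsilon$ and $B_c^*$ we
obtain the inclusive function at large transverse momentum in closed form and
show that it has no zero. We give the corresponding asymmetry in deep inelastic
scattering.
\end{abstract}

The transversity distribution $h_1$ is chiral-odd, and deep inelastic scattering
can reveal it only with the help of a second chiral-odd quantity. For spinless or
tensor-polarized hadrons this is a time-reversal odd (T-odd) fragmentation
function, which requires a phase between two amplitudes.
Bacchetta~\cite{bac} argued that loop corrections supply such phases quite
generally. His evidence was a calculation of the Collins function~\cite{collins}
in a pseudoscalar quark-pion model~\cite{bkmm}. He also listed four transversity
asymmetries for spin-one hadrons, without computing the functions that enter
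them. The simplest involves the function $H_{1LT}$~\cite{ji,bm00}, which needs no
information on the azimuth of the meson.

The Collins function has since been studied in further models~\cite{abm} and
shown to be universal~\cite{metz}. For heavy-light hadrons, spin symmetry reduces
the T-odd functions to a few nonperturbative matrix elements~\cite{hq}. Much less
is known about $H_{1LT}$. It obeys a positivity bound~\cite{bm01}. In the
string+$^3P_0$ model it is governed by the relative phase of the couplings to
longitudinal and transverse mesons~\cite{kam}, which remains a phenomenological
parameter in the latest version of that model~\cite{spinner}. To our knowledge,
no QCD calculation of this function exists.

Here we carry out such a calculation for a quark of large virtuality that turns
into a meson and one recoiling quark. The tree-level mechanism goes back to
Berger~\cite{berger} and, for quarkonium, to Braaten, Cheung and Yuan~\cite{bcy}.
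The chiral-odd distribution amplitude of the $\rho$ has been proposed as a probe
of transversity in exclusive reactions~\cite{ipst}. It is also known that
evolution logarithms become phases at timelike momenta~\cite{timelike}, and that
anomalous dimensions are related to phase shifts~\cite{chw}. The new step is to
show that, in direct fragmentation, these phases make up the {\it entire} leading
T-odd effect, and to evaluate it.

We consider the process $q^*(k)\to V(P)\,q'(p)$. The quark moves along $+\hat z$.
We take $n\propto(1,0,0,-1)$ with $n\cdot k=1$, define $z=n\cdot P$ and $s=k^2$,
and work in the frame $\bm P_\perp=0$. When masses are negligible,
$s=z k_T^2/(1-z)$. The amplitude that enters the quark-quark correlation function
is
\begin{equation}
{\cal A}=\langle V(P,\bm e)\,q'(p)|\,\bar\psi(0)W(0)\,|0\rangle\,\chi ,
\qquad \chi=\tfrac12\,\sla{n}\,u(\hat k,\xi).
\label{e:amp}
\end{equation}
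Here $W$ is a Wilson line along $n$, $\bm e$ is the polarization vector in the
meson rest frame, $\hat k$ is an on-shell momentum with $n\cdot\hat k=1$, and the
two-spinor $\xi$ specifies the spin of the quark. For a quark with transverse
polarization $\bm S_q$ and for real $\bm e$, the number density of mesons,
averaged over the azimuth of $\bm k_T$, is
\begin{equation}
\frac{\de N}{\de z\de s}=\frac{1}{16\pi^2}\sum|{\cal A}|^2
= D_L\,e_z^2+D_T\,\bm e_\perp^2
+\frac23\,H_{1LT}\;e_z\,(\bm S_q\times\bm e)_z .
\label{e:def}
\end{equation}
The sum runs over the states of the recoiling quark. All functions are densities
in $z$ and $s$, and $D_1=D_L+2D_T$. Eq.~(\ref{e:def}) fixes our sign convention.
The normalization is that of Ref.~\cite{bm01}, whose bound reads
\begin{equation}
|H_{1LT}|\le 3\sqrt{D_LD_T}.
\label{e:bound}
\end{equation}

We work at fixed $0<z<1$ and at leading power in $1/s$, in the standard collinear
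factorization of hard exclusive amplitudes~\cite{erbl}. The fragmenting quark
enters the meson with momentum $p_1=xP$, together with an antiquark of momentum
$p_2=\xb P$, where $\xb=1-x$. Their spinors are replaced by a color-singlet
projector $\delta_{ab}/N_c$ times
\begin{equation}
\Pi=\tfrac14\left[f_L\,\phi_L(x)\,e_z^*\,\sla{P}
+f_T\,\phi_T(x)\,\sla{e}_\perp^*\,\sla{P}\right].
\end{equation}
The distribution amplitudes $\phi_L$ (chiral-even) and $\phi_T$ (chiral-odd) are
real and have unit integral, and the decay constants $f_L$ and $f_T$ are
positive~\cite{bb}. Neutral vector mesons are included, up to an overall flavor
factor: by charge conjugation their annihilation diagrams need three gluons and
start at two loops.

At tree level a gluon of momentum $q=p_2+p$ is emitted by the quark or by the
Wilson line. Since $q^2=\xb s$ and $n\cdot q=1-xz$, we have, up to an overall
phase,
\begin{equation}
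{\cal A}=\frac{4\pi\as C_F}{N_c}\int_0^1\frac{\de x}{\xb s}\;
\bar u(p)\,\gamma^\mu\,\Pi
\left[\frac{\gamma_\mu\sla{k}}{s}-\frac{n_\mu}{1-xz}\right]\chi .
\end{equation}
To reduce this expression we use $\gamma^\mu\sla{P}\gamma_\mu=-2\sla{P}$,
$\gamma^\mu\sla{e}_\perp^*\sla{P}\gamma_\mu=0$,
$\bar u(p)\sla{P}\sla{k}=s\,\bar u(p)$ and $\sla{n}\sla{P}\chi=2z\chi$, together
with
\begin{equation}
\bar u(p)\chi=\sqrt{1-z}\;\xi'^\dagger\xi,\qquad
\bar u(p)\,\sla{e}_\perp^*\chi
=-\sqrt{1-z}\;\xi'^\dagger\sigma_z\,\bm\sigma\!\cdot\!\bm e_\perp^*\,\xi ,
\end{equation}
where $\xi'$ is the light-front spin state of the recoiling quark. Dropping an
overall sign, we find
\begin{equation}
{\cal A}=\frac{2\pi\as C_F\sqrt{1-z}}{N_c\,s}\;
\xi'^\dagger\left[a_L\,e_z^*
+a_T\,\sigma_z\,\bm\sigma\!\cdot\!\bm e_\perp^*\right]\xi ,
\label{e:struct}
\end{equation}
where $a_\lambda=f_\lambda\int_0^1\de x\,\phi_\lambda K_\lambda$ for
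$\lambda=L,T$, and
\begin{equation}
K_L=\frac{1+z\xb}{\xb\,(1-xz)},\qquad K_T=\frac{z}{\xb\,(1-xz)} .
\label{e:K}
\end{equation}

Loop corrections change $a_L$ and $a_T$, but not the form of
Eq.~(\ref{e:struct}). Indeed, helicity is conserved along both massless quark
lines. The only allowed transitions are therefore $q_\pm\to V_0\,q'_\pm$ and
$q_\pm\to V_{\pm1}\,q'_\mp$. They carry no orbital angular momentum along
$\hat z$, and parity relates them in pairs. Squaring Eq.~(\ref{e:struct}) with
$\sigma_z\,\bm\sigma\cdot\bm e_\perp=\ii\,(\bm e\times\bm\sigma)_z$ gives
\begin{equation}
D_\lambda={\cal N}|a_\lambda|^2,\qquad
H_{1LT}=3\,{\cal N}\im(a_Ta_L^*),\qquad
{\cal N}=\frac{4\as^2(1-z)}{81\,s^2},
\label{e:DH}
\end{equation}
for $N_c=3$ and $C_F=4/3$. In terms of the phase $\Theta=\arg(a_T/a_L)$,
\begin{equation}
H_{1LT}=3\sqrt{D_LD_T}\,\sin\Theta .
\end{equation}
Thus $\sin\Theta$ is the fraction of the bound~(\ref{e:bound}) that is actually
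reached. The bracket in Eq.~(\ref{e:struct}) does not depend on the direction of
$\bm k_T$. Consequently the Collins function and the other three spin-one
functions of Ref.~\cite{bac} vanish at this power, and only $H_{1LT}$ is left.

At tree level $\Theta=0$, so we need the imaginary part of the one-loop kernels
$K_\lambda^{(1)}$. We use $d=4-2\eps$ dimensions and proceed in two steps. First
we show that the imaginary part is determined by the poles in $\eps$. Then we
determine the poles.

The first step rests on the fact that the square of any sum of $p_1$, $p_2$ and
$p$ is one of $0$, $xs$, $\xb s$ and $s$. After the loop integration, a diagram
with ordinary propagators has the Feynman denominator $(-s-\ii0)F$, where $F$ is
a non-negative polynomial in the Feynman parameters. In diagrams with a Wilson
line, partial fractions leave at most one eikonal propagator that depends on the
loop momentum. Because $n^2=0$, its parameter $\rho$ enters linearly, and
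\begin{equation}
\int_0^\infty\!\de\rho\,\left[-sF\pm\rho\,G-\ii0\right]^{-a}
=\pm\frac{\left[(-s-\ii0)F\right]^{1-a}}{(a-1)\,G}.
\end{equation}
Here $G$ is a combination of the positive fractions $xz$, $\xb z$ and $1-z$ with
non-negative coefficients, so it does not change sign. The sign $\pm$ reflects
the direction of the Wilson line and cancels against the eikonal vertex, as
universality requires~\cite{metz}. The Dirac algebra produces no phase either:
with all momenta in the $xz$ plane, the helicity spinors and all slashed vectors,
including the circular polarization vectors, can be taken real. Hence
\begin{equation}
K_\lambda^{(1)}=\frac{\as}{2\pi}\left(\frac{\mu^2}{-s-\ii0}\right)^{\eps}
\times\big(\mbox{real function of $x$, $z$, $\eps$}\big).
\label{e:scaling}
\end{equation}

For the second step, we give the pair a small invariant mass,
$s_{12}=(p_1+p_2)^2\ll s$, and label the recoiling quark by 3. For three free
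partons, Eq.~(\ref{e:amp}) is the splitting amplitude $q\to q\,\bar q'q'$. Its
unrenormalized one-loop poles were obtained by Catani, de Florian and Rodrigo
(Eq.~(11) of Ref.~\cite{cdr}). They equal the tree amplitude multiplied by
$\as/2\pi$ and by the spin-independent color operator
\begin{equation}
\frac{1}{\eps^2}\sum_{i<j}{\bf T}_i\!\cdot\!{\bf T}_j
\left(\frac{\mu^2}{-s_{ij}-\ii0}\right)^{\eps}
+\frac1\eps\left[\sum_{i,j}{\bf T}_i\!\cdot\!{\bf T}_j\ln z_i
-\frac32C_F+\frac{\beta_0}{2}\right].
\label{e:cdr}
\end{equation}
The ${\bf T}_i$ are the color charges, $z_i=n\cdot p_i$ and
$\beta_0=11-2n_f/3$. Projecting the pair onto a singlet sets
${\bf T}_1+{\bf T}_2=0$ on the final state. The terms proportional to
${\bf T}_1\cdot{\bf T}_3$ then combine into
$[\ln(z_1/z_2)-\ln(s_{13}/s_{23})]/\eps$. This vanishes, since both ratios equal
$x/\xb$. We are left with
\begin{equation}
-C_F\left[\frac1{\eps^2}\left(\frac{\mu^2}{-s_{12}-\ii0}\right)^{\eps}
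+\frac{3}{2\eps}\right]
+\frac1\eps\left[\frac{\beta_0}{2}+C_F\ln(1-z)\right].
\label{e:singlet}
\end{equation}

At leading power in $s_{12}/s$, two regions of the loop momentum contribute to
this amplitude. Soft momenta, and momenta collinear to $p$ or to $n$, give
scaleless integrals. The hard region is the amplitude at $s_{12}=0$, which is
$K_\lambda^{(1)}$. In the region collinear to $P$, Ward identities reduce the sum
of diagrams to $K_\lambda$ convoluted with the bare one-loop matrix element of
the operator that defines $\phi_\lambda$~\cite{erbl}. The infrared poles of this
matrix element are those of any on-shell singlet pair, namely the first term of
Eq.~(\ref{e:singlet}). Its ultraviolet pole is $(\as C_F/2\pi)\,v_\lambda/\eps$,
where $v_\lambda$ is the kernel of the evolution equation
\begin{equation}
\frac{\de\,[f_\lambda\phi_\lambda(x')]}{\de\ln\mu^2}
=\frac{\as C_F}{2\pi}\int_0^1\!\de x\;v_\lambda(x',x)\,f_\lambda\phi_\lambda(x).
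\end{equation}
Writing $(K\otimes v)(x)=\int_0^1\de x'\,K(x')\,v(x',x)$, the two kernels act
as~\cite{erbl,bb}
\begin{align}
K\otimes v_T&=\int_0^1\!\de x'\,w(x',x)\,\frac{K(x')-K(x)}{|x-x'|}-\frac12K(x),\nn\\
K\otimes v_L&=K\otimes v_T+\int_0^1\!\de x'\,w(x',x)\,K(x'),
\label{e:v}
\end{align}
with $w=x'/x$ for $x'<x$ and $w=\xb'/\xb$ for $x'>x$.

We now subtract the poles of the collinear region from Eq.~(\ref{e:singlet}). The
double pole cancels, and Eq.~(\ref{e:scaling}) becomes
\begin{equation}
K_\lambda^{(1)}=\frac{\as}{2\pi}\left(\frac{\mu^2}{-s-\ii0}\right)^{\eps}
\left\{\frac{K_\lambda}{\eps}
\left[\frac{\beta_0}{2}+C_F\ln(1-z)-C_F\,\kappa_\lambda\right]
+R_\lambda\right\},
\end{equation}
where $\kappa_\lambda=(K_\lambda\otimes v_\lambda)/K_\lambda$ and $R_\lambda$ is
real and finite. The counterterms are real, and
$(-s-\ii0)^{-\eps}=s^{-\eps}e^{\ii\pi\eps}$. Therefore
\begin{equation}
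\im K_\lambda^{(1)}=\frac{\as}{2}
\left[\frac{\beta_0}{2}+C_F\ln(1-z)-C_F\,\kappa_\lambda\right]K_\lambda .
\label{e:im}
\end{equation}
This is finite and independent of the renormalization scheme. The first two terms
give the same phase to $a_L$ and $a_T$ and drop out of $H_{1LT}$.

It remains to evaluate $\kappa_\lambda$. With $g_b(x)=1/(b-x)$, the kernels
(\ref{e:K}) decompose as
\begin{equation}
K_L=\frac{g_1-z\,g_{1/z}}{1-z},\qquad K_T=\frac{z\,(g_1-g_{1/z})}{1-z}.
\end{equation}
For $b\ge1$ the integrals in Eq.~(\ref{e:v}) are elementary:
\begin{gather}
g_b\otimes v_T=\left(\tfrac32-\ell_1-\ell_2\right)g_b,\qquad
g_b\otimes v_L=g_b\otimes v_T+\ell_1-\ell_2,\nn\\
\ell_1=\frac bx\ln\frac{b}{b-x},\qquad
\ell_2=\frac{b-1}{\xb}\ln\frac{b-x}{b-1},
\end{gather}
with $\ell_2=0$ at $b=1$. Collecting the logarithms, we get
\begin{align}
\kappa_T&=\frac32+\ln\frac{\xb(1-xz)}{1-z}-\frac{\ln(1+u)}{u},
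\qquad u=\frac{x(1-z)}{\xb},\label{e:kT}\\
\kappa_L-\kappa_T&=\frac{\xb\,(1-xz)}{x\,(1-z)(1+z\xb)}\;\eta(x,z),
\label{e:kdiff}\\
\eta(x,z)&=2\ln(1-xz)-(1+z)\ln(1-x).\label{e:eta}
\end{align}

Let $\langle\dots\rangle_\lambda$ denote the average over $x$ with weight
$\phi_\lambda K_\lambda$. Inserting Eq.~(\ref{e:im}) in Eq.~(\ref{e:DH}), we
arrive at our main result,
\begin{equation}
H_{1LT}=\frac{4\as^2(1-z)}{27\,s^2}\;a_L\,a_T\,\Theta,\qquad
\Theta=\frac{\as C_F}{2}
\Big[\langle\kappa_L\rangle_L-\langle\kappa_T\rangle_T\Big],
\label{e:main}
\end{equation}
where $a_L$ and $a_T$ take their tree-level values and $\mu^2=s$. Real emission
adds nothing at this order. An extra gluon enters through tree amplitudes whose
propagators carry sums of outgoing momenta. These do not go on shell in the
interior of phase space or of the interval $0<x<1$, so they have no absorptive
part. Notice that no quark mass appears in Eq.~(\ref{e:main}). The suppression
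found by Kane, Pumplin and Repko~\cite{kpr} is absent, because the chirality flip
is provided by $f_T$.

The phase is strictly positive for a large class of mesons. Suppose that
$\phi_L$ and $\phi_T$ are non-negative and that $\phi_T/\phi_L$ is non-decreasing
in $x$. This includes equal amplitudes of arbitrary shape. We claim that
\begin{equation}
\Theta\;\ge\;\frac{\as C_F}{2}\,\langle\kappa_L-\kappa_T\rangle_L\;>\;0 .
\label{e:pos}
\end{equation}
For the second inequality, note that $\eta$ is concave in $z$, positive at $z=0$
and zero at $z=1$. Hence $\eta>0$ for $z<1$. For the first, we use
$\xb=(1-z)/(1-z+u)$, $1-xz=\xb(1+u)$ and $\ln(1+u)<u$ to obtain
\begin{align}
\frac{\partial\kappa_T}{\partial u}
&=-\frac{2}{1-z+u}+\frac{1}{1+u}-\frac{1}{u(1+u)}+\frac{\ln(1+u)}{u^2}\nn\\
&<-\frac{2}{1-z+u}+\frac{2}{1+u}<0 .
\end{align}
Thus $\kappa_T$ decreases with $x$. The ratio of the two weights is proportional
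to $(\phi_T/\phi_L)/(1+z\xb)$ and increases with $x$. Chebyshev's integral
inequality then gives $\langle\kappa_T\rangle_T\le\langle\kappa_T\rangle_L$,
which proves Eq.~(\ref{e:pos}).

For light mesons it is convenient to expand in Gegenbauer polynomials,
$\phi_\lambda=6x\xb\sum_m c_m^\lambda\,C_m^{3/2}(2x-1)$. Each term is an
eigenfunction of $v_\lambda$ with eigenvalue $-\gamma_m^\lambda/(4C_F)$,
where~\cite{erbl,bb}
\begin{equation}
\gamma_m^T=8C_F\Big(\sum_{j=1}^{m+1}\frac1j-\frac34\Big),\qquad
\gamma_m^L=\gamma_m^T-\frac{4C_F}{(m+1)(m+2)} .
\end{equation}
By Rodrigues' formula, the integrals of $6x\xb\,C_m^{3/2}$ against $K_T$ and
$K_L$ are $t_m$ and $3+t_m$, with
\begin{equation}
t_m(z)=\frac{3(m+2)\,z}{1-z}\int_0^1\!\de x\;x^{m+1}
\left[1-\Big(\frac{z\xb}{1-xz}\Big)^{m+1}\right]>0 .
\end{equation}
In particular, $t_0=-6\,[1+\ln(1-z)/z]$. The phase becomes
\begin{equation}
\Theta=\frac{\as}{8}\left[
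\frac{\sum_m\gamma_m^T\,c_m^T\,t_m}{\sum_m c_m^T\,t_m}
-\frac{\sum_m\gamma_m^L\,c_m^L\,(3+t_m)}{\sum_m c_m^L\,(3+t_m)}\right].
\label{e:geg}
\end{equation}
As $s\to\infty$, evolution leaves only $m=0$, and we obtain
\begin{equation}
\Theta=\frac{\as C_F}{4}=\frac{\as}{3},\qquad
H_{1LT}=\frac{4\as^3}{81}\,\frac{f_Lf_T}{s^2}\,(1-z)\,t_0\,(3+t_0).
\label{e:asy}
\end{equation}
This phase depends neither on $z$ nor on the meson.

The calculation of the kernels made no use of the spin of the meson.
Eq.~(\ref{e:geg}) therefore also gives, modulo $\pi$, the phase between helicity
$\pm1$ and helicity 0 for a flavor-nonsinglet meson of natural parity and any
spin $J\ge1$. A twist-two operator with $m$ derivatives cannot create a spin
larger than $m+1$, so both expansions start at $m=J-1$. Provided these two lowest
moments are non-zero, the asymptotic phase is
\begin{equation}
\Theta_J=\frac{\as}{8}\left(\gamma_{J-1}^T-\gamma_{J-1}^L\right)
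=\frac{2\as}{3J(J+1)} .
\end{equation}

The sign and size of the phase in Eq.~(\ref{e:asy}) can be checked without the
evolution kernels, along the lines of Ref.~\cite{chw}. For three free partons,
Eq.~(\ref{e:cdr}) leads to a one-loop phase that does not depend on the
helicities. The hard kernel lacks the rescattering of the two constituents of the
meson, which belongs to the bound state. We should then find
$\Theta=\delta_L-\delta_T$, where $\delta_\lambda$ are the phase shifts of a
massless singlet pair with unit angular momentum. Let $\tau=\sin^2(\vartheta/2)$,
with $\vartheta$ the scattering angle. One-gluon exchange gives the amplitude
$8\pi\as C_F/\tau$ for equal helicities ($T$) and $8\pi\as C_F(1-\tau)/\tau$ for
opposite helicities ($L$). We project them on $d^1_{00}=1-2\tau$ and
$d^1_{11}=1-\tau$ with the measure $\de\tau/16\pi$. The Coulomb singularity
cancels in the difference,
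\begin{equation}
\delta_L-\delta_T=\frac{\as C_F}{2}\int_0^1\frac{\de\tau}{\tau}
\left[(1-\tau)^2-(1-2\tau)\right]=\frac{\as C_F}{4},
\end{equation}
in agreement with Eq.~(\ref{e:asy}).

For a $^3S_1$ quarkonium of mass $M$ the result is fully explicit. Let $m_Q$ be
the mass of the fragmenting quark. At leading order in the quark velocity, both
distribution amplitudes are delta functions at $x=m_Q/M$, and
$f_L^2=f_T^2=3|R(0)|^2/(\pi M)$, where $R$ is the radial wave function. With
these values, $D_1$ from Eq.~(\ref{e:DH}) reproduces the $1/s^2$ term in Eq.~(11)
of Ref.~\cite{bcy}, including its normalization. For $s\gg M^2$, the masses enter
the one-loop amplitude only through the distribution amplitudes~\cite{nrqcd} and
the normalization of the recoiling quark. Both corrections are real.
Eqs.~(\ref{e:kdiff}) and (\ref{e:main}) then give
\begin{equation}
H_{1LT}(z,s)=\frac{8\,\as^3\,|R(0)|^2}{27\pi M s^2}\;
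\frac{z\,\big[\,2\ln(1-xz)-(1+z)\ln(1-x)\,\big]}{x\,(1-x)\,(1-xz)} .
\label{e:onium}
\end{equation}
In the color-singlet channel, the only other final state at order $\as^3$
contains one more gluon, and we have seen that it does not contribute.
Eq.~(\ref{e:onium}) is thus the large-$k_T$ limit of the {\it inclusive} function
at this order. It is strictly positive for every $0<z<1$ and every mass ratio.
For $J/\psi$ and $\Upsilon$, where $x=1/2$, the phase tends to
$\frac23\as\ln2$ as $z\to0$ and to $\frac29\as(2-\ln2)$ as $z\to1$.

We finally turn to deep inelastic scattering off a target with transverse spin
$S_T$, in the region $s\ll Q^2$. For a decay into two spinless hadrons, such as
$\rho\to\pi\pi$, the angular distribution is $3/4\pi$ times Eq.~(\ref{e:def}),
with $\bm e$ along the direction $(\theta_\pi,\phi_\pi)$ of one pion in the meson
rest frame. We measure azimuthal angles from the lepton plane, around the momentum
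of the virtual photon. At lowest order, the hard scattering reduces the transverse
polarization of the quark by $(1-y)/(1-y+y^2/2)$ and changes its azimuth from
$\phi_S$ to $\pi-\phi_S$~\cite{collins}. The normalized average over the decay
angles is
\begin{equation}
\big\langle\sin2\theta_\pi\,\sin(\phi_\pi+\phi_S)\big\rangle
=-\frac{4}{15}\,|S_T|\,\frac{1-y}{1-y+y^2/2}\;
\frac{\sum_a e_a^2\,h_1^a(x_B)\,H_{1LT}^a}{\sum_a e_a^2\,f_1^a(x_B)\,D_1^a},
\end{equation}
where $f_1$ is the unpolarized distribution, $e_a$ the quark charge, and $x_B$
and $y$ the usual scaling variables. This is the modulation singled out in
Ref.~\cite{bac}. Its analyzing power is now a prediction,
\begin{equation}
\frac{H_{1LT}}{D_1}=\frac{3\,r}{1+2r^2}\,\Theta,\qquad r=\frac{a_T}{a_L}.
\end{equation}
For asymptotic distribution amplitudes, $3\Theta=\as$ and
$r=(f_T/f_L)\,t_0/(3+t_0)$. The analyzing power is then of order $\as$ with no
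power suppression, and equals $\as/(2\sqrt2)$ where $r=1/\sqrt2$.

The range of these results should be kept in mind. They hold at leading power in
$1/s$ and at the first non-vanishing order in $\as$. For light mesons they
describe isolated production, in which the meson is accompanied by a single,
well separated quark jet, and the rate for this falls as $1/s^2$. We have not
computed the integral of $H_{1LT}$ over all transverse momenta, which is
dominated by low virtualities. Within this range, the expectation of
Ref.~\cite{bac} that loop corrections generate T-odd functions for spin-one
hadrons is borne out in QCD itself, with a calculable sign and size.

\begin{thebibliography}{99}

\bibitem{bac} A.~Bacchetta, {\it Measuring transversity with T-odd single
particle production}, hep-ph/0106218.

\bibitem{collins} J.~C.~Collins, Nucl.\ Phys.\ B {\bf 396}, 161 (1993).

\bibitem{bkmm} A.~Bacchetta, R.~Kundu, A.~Metz and P.~J.~Mulders,
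Phys.\ Lett.\ B {\bf 506}, 155 (2001).

\bibitem{ji} X.~Ji, Phys.\ Rev.\ D {\bf 49}, 114 (1994).

\bibitem{bm00} A.~Bacchetta and P.~J.~Mulders, Phys.\ Rev.\ D {\bf 62}, 114004
(2000).

\bibitem{abm} D.~Amrath, A.~Bacchetta and A.~Metz, Phys.\ Rev.\ D {\bf 71},
114018 (2005).

\bibitem{metz} A.~Metz, Phys.\ Lett.\ B {\bf 549}, 139 (2002);
J.~C.~Collins and A.~Metz, Phys.\ Rev.\ Lett.\ {\bf 93}, 252001 (2004).

\bibitem{hq} R.~von Kuk, J.~K.~L.~Michel and Z.~Sun, arXiv:2305.15461;
R.~von Kuk, K.~Lee, J.~K.~L.~Michel and Z.~Sun, arXiv:2611.41886.

\bibitem{bm01} A.~Bacchetta and P.~J.~Mulders, hep-ph/0104176.

\bibitem{kam} A.~Kerbizi, X.~Artru and A.~Martin, arXiv:2109.06124.

\bibitem{spinner} {\it Description of transverse-spin effects in semi-inclusive
DIS and $e^+e^-$ annihilation by StringSpinner}, arXiv:2612.07815.

\bibitem{berger} E.~L.~Berger, Z.\ Phys.\ C {\bf 4}, 289 (1980).

\bibitem{bcy} E.~Braaten, K.~Cheung and T.~C.~Yuan, hep-ph/9305206.

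\bibitem{ipst} D.~Yu.~Ivanov, B.~Pire, L.~Szymanowski and O.~V.~Teryaev,
Phys.\ Lett.\ B {\bf 550}, 65 (2002).

\bibitem{timelike} A.~P.~Bakulev, A.~V.~Radyushkin and N.~G.~Stefanis,
Phys.\ Rev.\ D {\bf 62}, 113001 (2000);
D.~M\"uller, B.~Pire, L.~Szymanowski and J.~Wagner, arXiv:1203.4392.

\bibitem{chw} B.~I.~Zwiebel, arXiv:1111.0083;
S.~Caron-Huot and M.~Wilhelm, arXiv:1607.06448.

\bibitem{erbl} A.~V.~Efremov and A.~V.~Radyushkin, Phys.\ Lett.\ B {\bf 94}, 245
(1980); G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D {\bf 22}, 2157 (1980).

\bibitem{bb} M.~A.~Shifman and M.~I.~Vysotsky, Nucl.\ Phys.\ B {\bf 186}, 475
(1981); P.~Ball and V.~M.~Braun, Phys.\ Rev.\ D {\bf 54}, 2182 (1996).

\bibitem{cdr} S.~Catani, D.~de Florian and G.~Rodrigo, hep-ph/0312067.

\bibitem{kpr} G.~L.~Kane, J.~Pumplin and W.~Repko, Phys.\ Rev.\ Lett.\ {\bf 41},
1689 (1978).

\bibitem{nrqcd} J.~P.~Ma and Z.~G.~Si, Phys.\ Lett.\ B {\bf 647}, 419 (2007);
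G.~Bell and T.~Feldmann, JHEP {\bf 04}, 061 (2008);
Y.~Jia and D.~Yang, Nucl.\ Phys.\ B {\bf 814}, 217 (2009).

\end{thebibliography}

\end{document}
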